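\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\T}{\mathbb{T}}

\begin{document}

\title{\bf Large time behavior for the thin-film equation with critical absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the large time behavior of non-negative solutions to
$$
\partial_t u+\dv(u^n\nabla\Delta u)+u^{p}=0 \quad\text{in } (0,\infty)\times\real^N,\qquad p=1+n+\frac4N .
$$
For $n=1$ and in every dimension, all finite energy solutions with zero contact angle and finite second moment converge, in logarithmically corrected self-similar variables, to one and the same explicit profile. This proves an asymptotic law derived formally by Galaktionov and Harwin. Our convergence rate is optimal up to a factor $\log\log t$. We also prove that the predicted logarithmic scales are exact for all $n\in[1,3)$ in dimensions one and two. No smallness, symmetry or compact support is assumed.
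\end{abstract}

\section{Introduction and results}\label{sec.intro}

This paper describes, for large times, the non-negative solutions to the thin-film equation with absorption
\begin{equation}\label{eq}
\partial_t u+\dv(u^n\nabla\Delta u)+u^{p}=0 \quad\text{in } (0,\infty)\times\real^N,\qquad u(0)=u_0,
\end{equation}
when $p$ takes the critical value $p:=1+n+4/N$. The initial condition satisfies
\begin{equation}\label{data}
u_0\in H^1(\real^N),\qquad (1+|x|^2)u_0\in L^1(\real^N),\qquad u_0\ge0,\qquad u_0\not\equiv0 .
\end{equation}
Throughout the paper, the mobility exponent lies in the range
\begin{equation}\label{range}
1\le n<3\ \text{ if } N\le2,\qquad 1\le n<\min\Big\{2,\,1+\frac{8}{N(N-2)}\Big\}\ \text{ if } N\ge3 .
\end{equation}
This includes $n=1$ in all dimensions. It ensures that $p<2^*$, where $2^*:=2N/(N-2)$ if $N\ge3$ and $2^*:=\infty$ otherwise.

For second order equations, critical absorption is well understood. The solutions resemble a source-type solution of the diffusion equation whose mass decays like a power of $\log t$. This was shown in \cite{GmV} for the heat equation, in \cite{GV} for the porous medium equation, in \cite{BIL} for fast diffusion, and in \cite{IL} for the $p$-Laplacian with gradient absorption. All these works use the comparison principle. For the semilinear fourth order equation, which corresponds to $n=0$, such a behavior was obtained by invariant manifold techniques in \cite{Ga}.

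The thin-film equation is degenerate and has no comparison principle. In the absence of absorption, non-negative solutions with zero contact angle were constructed in \cite{BF,BBD,BP,DGG,Gr04}, decay rates were found in \cite{Be1}, and the source-type solutions were studied in \cite{SH,BPW,FB}. For $n=1$, convergence to the source-type solution is due to Carrillo and Toscani \cite{CT} when $N=1$, and to Matthes, McCann and Savar\'e \cite{MMS} in any dimension; see also \cite{CU,Bu}. These convergence results concern flows which conserve mass.

Equation \eqref{eq} was proposed by Galaktionov and Harwin \cite{GH} as a model for non-conservative films. They identified the critical exponent and predicted that the mass and the radius of a droplet are of order
\begin{equation}\label{scales}
\mu(t):=(\log t)^{-N/4},\qquad R(t):=\big(t\mu(t)^n\big)^\beta,\qquad\text{where }\ \beta:=\frac1{nN+4},
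\end{equation}
so that its height is of order $\mu R^{-N}=(t\log t)^{-N\beta}$. For $n=1$ they predicted convergence to an explicit profile depending only on $N$. Their argument is a centre subspace expansion for radial solutions. They stress that it is formal, and they regard a rigorous justification as a hard problem \cite[Section~2.1]{GH}. To our knowledge, neither the scales nor the profile have been established for any $n>0$. A logarithmic correction of a different origin was proved by Giacomelli and Otto \cite{GO} for a conservative thin-film model, also by means of integral estimates.

\medskip

\noindent\textbf{Main results.} We work with \emph{energy solutions}. These are weak solutions with zero contact angle which satisfy the energy inequality, see Definition~\ref{def.sol}. Our results apply to all of them, so uniqueness is not needed. We set
$$
\|z\|_X:=\|\nabla z\|_2+\|(1+|y|^2)z\|_1 ,
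$$
a norm which controls the $L^q$-norms for $1\le q<2^*$, and the $L^\infty$-norm if $N=1$. The Smyth--Hill profiles are
$$
B_A(y):=c_N(A-|y|^2)_+^2,\qquad c_N:=\frac1{8(N+2)(N+4)},\qquad A>0 .
$$

\begin{theorem}\label{th.1}
Let $N\ge1$ and $n=1$, and let $u$ be an energy solution to \eqref{eq} with $u_0$ satisfying \eqref{data}. There is $C>0$ such that
\begin{equation}\label{main}
\Big\|(t\log t)^{N\beta}\,u\big(t,t^\beta(\log t)^{-N\beta/4}\,\cdot\,\big)-B_{A_*}\Big\|_X\le C\,\frac{\log\log t}{\log t},\qquad t\ge3,
\end{equation}
where $A_*$ is the only solution to $\int B_A^p=\frac N4\int B_A$, namely
\begin{equation}\label{Astar}
A_*=c_N^{-1/2}\left(\frac{N\,\Gamma(2p+1+N/2)}{2\,\Gamma(3+N/2)\,\Gamma(2p+1)}\right)^{N/(2N+8)} .
\end{equation}
Moreover, the left-hand side of \eqref{main} is not $o(1/\log t)$ as $t\to\infty$.
\end{theorem}

The first part of the proof does not require $n=1$. It gives the exact scales in the whole range \eqref{range}, which includes the Navier slip case $n=2$ on a planar substrate. We write $f\asymp h$ when $f/h$ is bounded above and below by positive constants.

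\begin{theorem}\label{th.2}
Assume \eqref{data} and \eqref{range}, and let $u$ be an energy solution to \eqref{eq}. Let $1\le q<2^*$, or $q=\infty$ if $N=1$. Then, for $t\ge e$,
$$
\|u(t)\|_q\asymp\frac{\mu(t)}{R(t)^{N(1-1/q)}},\qquad
\|\nabla u(t)\|_2\asymp\frac{\mu(t)}{R(t)^{(N+2)/2}},\qquad
\frac{\int|x|u(t,x)\,dx}{\int u(t,x)\,dx}\asymp R(t).
$$
\end{theorem}

\begin{proposition}\label{pr.ex}
Under the assumptions \eqref{data} and \eqref{range}, there is at least one energy solution to \eqref{eq}.
\end{proposition}

We do not identify the profile when $n\ne1$. We also do not locate the free boundary: the spreading is measured by moments.

The starting point is an idea of Iagar and Lauren\c cot \cite[Proposition~2.1]{IL}. A bound on the radius of a solution forces its mass to decay, and a small mass slows down the growth of the radius. When this loop is run from time $t/2$ to time $t$, it yields a sublinear inequality for the best constant in the bound on the radius, hence the correct logarithm. In \cite{IL} the loop relies on a radial majorant and on pointwise gradient estimates, neither of which is available here. We replace the radius by a moment and add the energy as a third unknown. The subsolution used in \cite{IL} to prevent collapse is replaced by differential inequalities which compare the loss of mass with the loss of energy. For the convergence we use the relative energy of \cite{MMS,CU}, taken with respect to a profile of variable mass. The limit is then selected by a mass analysis, as in \cite{GV,IL}.

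\medskip

\noindent\emph{Organisation of the paper.} Section~\ref{sec.upper} contains the definition of solutions and the optimal upper bounds. In Section~\ref{sec.scaling} we prove the matching lower bounds, and thus Theorem~\ref{th.2}, and we pass to scaling variables. Theorem~\ref{th.1} is proved in Section~\ref{sec.conv}. The inequalities for the dissipation are proved in Appendix~\ref{app.diss} and Proposition~\ref{pr.ex} in Appendix~\ref{app.ex}.

\section{Optimal upper bounds}\label{sec.upper}

We set $\gamma:=2-n/2\in(1/2,3/2]$ and, for $v\ge0$,
$$
M(v):=\int v,\qquad E(v):=\frac12\int|\nabla v|^2,\qquad S(v):=\int v^\gamma,
$$
$$
Y(v):=\int_{\{v>0\}}v^{-\gamma}|\nabla v|^4,\qquad W(v):=\int_{\{v>0\}}v^{-2\gamma}|\nabla v|^6 .
$$
Let $\Z$ be the set of non-negative $v\in L^1(\real^N)\cap H^1(\real^N)$ with the following three properties.
\begin{itemize}
\item[(Z1)] $\chi(v)\nabla v\in H^1$ for all $\chi\in C_c^\infty(0,\infty)$. The Hessian $\nabla^2v$ is then defined a.e.\ in $\{v>0\}$.
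\item[(Z2)] There is a vector field $g=g[v]\in L^2$, vanishing on $\{v=0\}$, such that
$$
\int\chi(v)v^{-n/2}g\cdot\Psi=-\int\Delta v\,\dv(\chi(v)\Psi)
$$
for all $\chi\in C_c^\infty(0,\infty)$ and $\Psi\in C_c^\infty(\real^N;\real^N)$.
\item[(Z3)] $Y(v)<\infty$ if $n<2$, and $W(v)<\infty$ if $n\ge2$.
\end{itemize}
Condition (Z2) says that $g=v^{n/2}\nabla\Delta v$ in $\{v>0\}$, and we define the dissipation by $D(v):=\|g[v]\|_2^2$. Condition (Z3) expresses that the contact angle vanishes. It reads $\nabla v^{(n+4)/8}\in L^4$, respectively $\nabla v^{(n+2)/6}\in L^6$, which are standard properties of strong solutions \cite{BBD,DGG,Gr04}.

\begin{definition}\label{def.sol}
An \emph{energy solution} to \eqref{eq} is a non-negative function $u\in C([0,\infty);L^1)\cap L^\infty(0,\infty;H^1)$ with $u(0)=u_0$ such that $u(t)\in\Z$ for a.e.\ $t$, the field $g(t):=g[u(t)]$ belongs to $L^2((0,\infty)\times\real^N)$,
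$$
\partial_tu+\dv(u^{n/2}g)+u^p=0
$$
in the sense of distributions, and
\begin{equation}\label{energy}
E(u(t))+\int_{t_0}^t\Big(D(u)+p\int u^{p-1}|\nabla u|^2\Big)\,d\tau\le E(u(t_0))
\end{equation}
for $t_0=0$ and a.e.\ $t_0>0$, and for all $t>t_0$.
\end{definition}

The next lemma collects what we need about the dissipation. It is proved in Appendix~\ref{app.diss}, where its origin is also discussed.

\begin{lemma}\label{lem.diss}
Let $v\in\Z$.
\begin{itemize}
\item[(a)] $E(v)^3\le C\,D(v)S(v)^2$, with $C$ depending only on $N$ and $n$.
\item[(b)] If $n=1$, this holds with $C=2N^2/(9(N+2)^2)$, and it is then an equality for $v=B_A$.
\item[(c)] If $n=1$ and $\varphi\in C_c^\infty(\real^N)$, then
$$
\int\sqrt v\,g\cdot\nabla\varphi=\mathcal Q_\varphi(v):=\int\Big(\nabla^2\varphi\,\nabla v\cdot\nabla v+\frac12|\nabla v|^2\Delta\varphi-\frac12v^2\Delta^2\varphi\Big).
$$
\end{itemize}
\end{lemma}

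We now choose the moment which plays the role of the radius. If $n<2$ we take $k:=1$. If $n\ge2$, then $N\le2$, and we can fix $k\in[1,2)$ such that $\theta:=N(1-\gamma)/k<\gamma$. We set $m(v):=\int|x|^kv$. We shall use the inequalities
\begin{align}
\int v^q&\le C\,M(v)^{a_q}E(v)^{b_q}, &&1\le q<2^*,\label{GN}\\
\int v^q&\ge c\,M(v)^q\big(M(v)/m(v)\big)^{N(q-1)/k}, &&q>1,\label{C1}\\
S(v)&\le C\,M(v)^{\gamma-\theta}m(v)^\theta &&\text{if } n\ge2,\label{C2}
\end{align}
where $b_q:=N(q-1)/(N+2)$ and $a_q:=q-2b_q>0$. The first is the Gagliardo--Nirenberg inequality. The other two follow from H\"older's inequality, applied inside and outside the ball of radius $(2m(v)/M(v))^{1/k}$, which carries at least half of the mass. The choice of $p$ gives
\begin{equation}\label{expo}
N(p-1)=(N+2)b_p=\frac1\beta,\qquad 2-2b_\gamma=b_p,\qquad 2a_\gamma=2b_p-n .
\end{equation}

From now on $u$ is a fixed energy solution, and $c$, $C$ are positive constants which do not depend on time. We write $M(t)$, $m(t)$, $S(t)$, $D(t)$ for the functionals evaluated at $u(t)$. We denote by $E(t)$ the right-continuous non-increasing function which equals $E(u(t))$ almost everywhere. By lower semicontinuity, $E(u(t))\le E(t)$ for every $t$. The singular part of $E'$ is non-positive, so the differential inequalities below may be integrated as usual.

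By \eqref{GN}, both $u^{n/2}g$ and $u^p$ are integrable on $(0,T)\times\real^N$ for all $T>0$. Hence
\begin{equation}\label{weak}
\frac d{dt}\int\varphi u=\int u^{n/2}g\cdot\nabla\varphi-\int\varphi u^p
\end{equation}
for every bounded Lipschitz function $\varphi$. Together with \eqref{energy} and Lemma~\ref{lem.diss}, this gives
\begin{equation}\label{ME}
M'=-\int u^p,\qquad E'\le-D\le-c\,\frac{E^3}{S^2}.
\end{equation}
Next take $\varphi=\min\{|x|,L\}^k$, so that $|\nabla\varphi|\le k\varphi^{(k-1)/k}$. Set $\ell:=1+k(n-1)/(2-k)\in[1,2^*)$. H\"older's inequality yields
\begin{equation}\label{holder}
\int u^{n/2}|g|\,|\nabla\varphi|\le k\,D^{1/2}\Big(\int\varphi u\Big)^{(k-1)/k}\Big(\int u^\ell\Big)^{(2-k)/2k}.
\end{equation}
We insert this in \eqref{weak}, integrate, and let $L\to\infty$. Since $\int_{t_0}^tD\le E(t_0)$, we obtain
\begin{equation}\label{spread}
m(t)^{1/k}\le m(t_0)^{1/k}+\big((t-t_0)E(t_0)\big)^{1/2}\sup_{[t_0,t]}\Big(\int u^\ell\Big)^{(2-k)/2k}
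\end{equation}
for $0\le t_0<t$. In particular, $m$ is locally bounded.

\begin{proposition}\label{pr.upper}
For $t\ge e$,
$$
M(t)\le C\mu(t),\qquad m(t)\le C\mu(t)R(t)^k,\qquad E(t)\le C\mu(t)^2R(t)^{-N-2}.
$$
\end{proposition}

\begin{proof}
For $\lambda\ge1$ we set $\nu(t):=\lambda\mu(t)$ and $\rho(t):=(t\nu(t)^n)^\beta$. Thus $\rho$ is the radius of a droplet of mass $\nu$ at time $t$. Fix $T>e$, and let $\lambda=\lambda(T)$ be the smallest number in $[1,\infty)$ such that
\begin{equation}\label{hyp}
m(t)\le\nu(t)\rho(t)^k,\qquad t\in[e,T].
\end{equation}
We must bound $\lambda$ independently of $T$. In this proof no constant depends on $\lambda$ or $T$. We note that the values of $\nu$ and $\rho$ on $[t/2,t]$ are comparable to their values at $t$ when $t\ge2e$.

\smallskip
\noindent\emph{Step 1: the moment controls the mass.} Let $\kappa:=n+1/(k\beta)$. By \eqref{hyp} we have $m^{1/(k\beta)}\le t\nu^\kappa$. Hence \eqref{C1} and \eqref{ME} give
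$$
M'\le-\frac{c\,(\log t)^{N\kappa/4}}{\lambda^\kappa\,t}\,M^{1+\kappa+4/N}\quad\text{in }(e,T).
$$
We integrate this inequality when $t\ge e^2$, and use $M(t)\le M(0)$ otherwise. The result is
\begin{equation}\label{step1}
M(t)\le C\lambda^{\kappa/(\kappa+4/N)}\mu(t)=C\lambda^{-\alpha_1}\nu(t),\qquad t\in[e,T],
\end{equation}
where $\alpha_1:=4/(N\kappa+4)>0$.

\smallskip
\noindent\emph{Step 2: the mass and the moment control the energy.} Let $t\in[2e,T]$.

\noindent$\bullet$ If $n<2$, then \eqref{GN}, \eqref{expo} and \eqref{ME} give
\begin{equation}\label{Esmall}
E'\le-c\,E^{1+b_p}M^{n-2b_p},\qquad\text{with } 2b_p-n>0 .
\end{equation}
Integrating over $(t/2,t)$, we find $E(t)^{b_p}\le Ct^{-1}M(t/2)^{2b_p-n}$. Moreover, $t^{-1}\nu^{2b_p-n}=(\nu^2\rho^{-N-2})^{b_p}$.

\noindent$\bullet$ If $n\ge2$, we integrate \eqref{ME} over $(t/2,t)$ and use \eqref{C2} to find
\begin{equation}\label{Elarge}
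E(t)\le Ct^{-1/2}M(t/2)^{\gamma-\theta}\sup_{[t/2,t]}m^\theta .
\end{equation}
Moreover, $t^{-1/2}\nu^{\gamma-\theta}(\nu\rho^k)^\theta=\nu^2\rho^{-N-2}$.

In both cases the mass appears with a positive power. By \eqref{hyp} and \eqref{step1} there is thus $\alpha_2>0$ such that
\begin{equation}\label{step2}
E(t)\le C\lambda^{-\alpha_2}\nu(t)^2\rho(t)^{-N-2},\qquad t\in[2e,T].
\end{equation}

\smallskip
\noindent\emph{Step 3: the energy controls the moment.} It follows from \eqref{GN}, \eqref{step1} and \eqref{step2} that $\int u^\ell\le C\nu^\ell\rho^{-N(\ell-1)}$ on $[2e,T]$. The definitions of $\ell$ and $\rho$ give
$$
\big(t\nu^2\rho^{-N-2}\big)^{1/2}\big(\nu^\ell\rho^{-N(\ell-1)}\big)^{(2-k)/2k}=\nu^{1/k}\rho=:\sigma .
$$
Therefore \eqref{spread} with $t_0=t/2$, together with \eqref{hyp} and \eqref{step2}, implies
$$
\frac{m(t)^{1/k}}{\sigma(t)}\le\frac{\sigma(t/2)}{\sigma(t)}+C\lambda^{-\alpha_2/2},\qquad t\in[4e,T].
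$$
The quotient $\sigma(t/2)/\sigma(t)$ does not depend on $\lambda$ and tends to $2^{-\beta}$ as $t\to\infty$. We fix $t_1\ge4e$ such that it is at most $2^{-\beta/2}$ for $t\ge t_1$. On $[e,t_1]$ we simply have $m^{1/k}/\sigma\le C\lambda^{-1/k}$.

If $\lambda>1$, then the supremum of $m^{1/k}/\sigma$ over $[e,T]$ equals $1$, by the minimality of $\lambda$. Consequently
$$
1\le\max\big\{C\lambda^{-1/k},\ 2^{-\beta/2}+C\lambda^{-\alpha_2/2}\big\},
$$
which bounds $\lambda$. The proposition now follows from \eqref{hyp}, \eqref{step1} and \eqref{step2}, the bound on $E$ being obvious on $[e,2e]$.
\end{proof}

\section{Lower bounds and scaling variables}\label{sec.scaling}

So far, nothing prevents the solution from decaying faster, or even from vanishing in finite time. The next result rules this out.

\begin{proposition}\label{pr.lower}
$M(t)\ge c\mu(t)$ for $t\ge e$.
\end{proposition}

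\begin{proof}
By \eqref{GN} and \eqref{ME},
\begin{equation}\label{loss}
-M'\le C\,M^{a_p}E^{b_p}.
\end{equation}

\noindent$\bullet$ Assume that $n<2$. Let $t_*\in(0,\infty]$ be the first time at which $M$ vanishes. Then $M(t)\to0$ as $t\to t_*$, by continuity if $t_*<\infty$ and by Proposition~\ref{pr.upper} otherwise. On $(0,t_*)$ the function $F:=E^{b_p}M^{n-2b_p}$ is positive and finite, and \eqref{Esmall} and \eqref{loss} read
$$
E'\le-cFE,\qquad -M'\le CFM^{1+4/N}.
$$
Hence $F'\le-(c-CM^{4/N})F^2$. There is thus $t_1\in(0,t_*)$ such that $F'\le-cF^2$ on $(t_1,t_*)$. It follows that $F(t)\le C/(1+t)$ on this interval, and so
$$
\big(M^{-4/N}\big)'\le\frac C{1+t}\quad\text{in }(t_1,t_*).
$$
This shows that $t_*=\infty$ and that $M(t)^{-4/N}\le C\log t$ for $t\ge e$.

\smallskip
\noindent$\bullet$ Assume that $n\ge2$. Then $N\le2$, so that $a_p-1=(2-N)(p-1)/(N+2)\ge0$. By \eqref{loss} we have $-M'\le CM$, and $M$ never vanishes. Since
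$$
\mu^{a_p-1}\big(\mu^2R^{-N-2}\big)^{b_p}=\frac{\mu^{p-1-n}}t=\frac1{t\log t},
$$
Proposition~\ref{pr.upper} and \eqref{loss} give $-M'/M\le C/(t\log t)$ for $t\ge e$. In particular, $M(t/2)\le CM(t)$ for $t\ge2e$.

Let $\Theta:=M/\mu$. We return to \eqref{Elarge} and obtain $E\le C\Theta^{\gamma-\theta}\mu^2R^{-N-2}$ for $t\ge2e$. Inserting this improved bound in \eqref{loss}, we find
$$
\frac{\Theta'}{\Theta}\ge\frac1{t\log t}\Big(\frac N4-C\,\Theta^{(\gamma-\theta)b_p}\Big),\qquad t\ge2e .
$$
Thus $\Theta$ increases whenever it lies below a fixed positive threshold, and it is bounded away from zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.2}]
The upper bounds on the norms follow from Proposition~\ref{pr.upper} and \eqref{GN}, and from $\|v\|_\infty^3\le CM(v)E(v)$ if $N=1$. H\"older's inequality gives $\int|x|u\le M^{1-1/k}m^{1/k}\le C\mu R$.

The lower bounds on $\|u(t)\|_q$ follow from Propositions~\ref{pr.upper} and~\ref{pr.lower} and from \eqref{C1}, in which we may let $q\to\infty$. The lower bound on $\|\nabla u(t)\|_2$ is then a consequence of \eqref{GN} with $q=2$. Finally, \eqref{C1} also holds with $k=1$. With $q=2$ it gives $\int|x|u\ge c\mu R$.
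\end{proof}

In the remainder of this section and in the next one we take $n=1$, so that $\beta=1/(N+4)$. We introduce the scaling variables
\begin{equation}\label{resc}
s=\log t,\qquad y=\frac x{R(t)},\qquad u(t,x)=\frac{\mu(t)}{R(t)^N}\,w(s,y),\qquad s\ge1 .
\end{equation}
Then $w(s)\in\Z$ for a.e.\ $s$. We have
$$
\frac{d\log\mu}{ds}=-\frac N{4s},\qquad \frac{d\log R}{ds}=\eta(s):=\beta-\frac{N\beta}{4s},\qquad t\mu^{p-1}R^{-N(p-1)}=\frac1s .
$$
By \eqref{weak} and Lemma~\ref{lem.diss}(c), the equation becomes
\begin{equation}\label{weakw}
\frac d{ds}\int\varphi w=\mathcal Q_\varphi(w)-\eta\int w\,y\cdot\nabla\varphi+\frac1s\int\varphi\Big(\frac N4w-w^p\Big),\qquad\varphi\in C_c^\infty(\real^N).
\end{equation}
We set $\Theta(s):=M(w(s))$ and $V(v):=\frac12\int|y|^2v$. As before, $E(w)$ stands for the right-continuous representative.

\begin{lemma}\label{lem.resc}
There holds $\Theta(s)\ge c$ and $\|w(s)\|_X\le C$ for $s\ge1$. In addition,
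\begin{align}
\Theta'&=\frac1s\Big(\frac N4\Theta-\int w^p\Big),\label{wM}\\
\frac d{ds}E(w)&\le-D(w)+\Big((N+2)\eta+\frac N{2s}\Big)E(w)-\frac1s\int\nabla w\cdot\nabla w^p,\label{wE}\\
\frac d{ds}V(w)&=(N+2)E(w)-\Big(2\eta-\frac N{4s}\Big)V(w)-\frac1{2s}\int|y|^2w^p.\label{wV}
\end{align}
\end{lemma}

\begin{proof}
The relations \eqref{wM} and \eqref{wE} are \eqref{ME} and \eqref{energy} in the new variables. Next, let $\zeta$ be a smooth non-increasing function with compact support in $[0,\infty)$ which equals $1$ near $0$. We use \eqref{weak} and Lemma~\ref{lem.diss}(c) with $\varphi=\frac12|x|^2\zeta(|x|/L)$. As $L\to\infty$, $\mathcal Q_\varphi(u)$ converges boundedly to $(N+2)E(u)$, and the other terms converge monotonically. Hence $V(u)$ is finite and
$$
\frac d{dt}V(u)=(N+2)E(u)-\frac12\int|x|^2u^p,
$$
which is \eqref{wV}. Theorem~\ref{th.2} gives $c\le\Theta\le C$ and $E(w)\le C$. Since $2\eta-N/(4s)\to2\beta>0$, the identity \eqref{wV} then bounds $V(w)$.
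\end{proof}

\section{Convergence. Proof of Theorem~\ref{th.1}}\label{sec.conv}

We first record some properties of $B=B_A$. It belongs to $W^{2,\infty}\cap\Z$ and $g[B]=\beta y\sqrt B$. With $\omega:=4Nc_NA$, a direct computation gives
\begin{equation}\label{xi}
-\Delta B+\frac\beta2|y|^2-\omega=\xi,\qquad\xi:=\Big(\frac\beta2|y|^2-\omega\Big)\mathbf 1_{\{|y|^2>A\}}\ge8c_N|y|^2\,\mathbf 1_{\{|y|^2>A\}} .
\end{equation}
We multiply \eqref{xi} by $B$, and we apply Lemma~\ref{lem.diss}(c) with $\varphi=|y|^2/2$ near the support of $B$. This gives the first two of the identities
\begin{equation}\label{Bid}
2E(B)+\beta V(B)=\omega M(B),\qquad(N+2)E(B)=2\beta V(B),\qquad D(B)=2\beta^2V(B),
\end{equation}
and the third is immediate. Let $H:=E+\beta V$. Multiplying \eqref{xi} by $\partial_AB_A$, we also find
\begin{equation}\label{dH}
\frac d{dA}H(B_A)=\omega\,\frac d{dA}M(B_A).
\end{equation}

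We shall use the following sharp form of \eqref{GN} for $q=3/2$. \emph{Among non-negative functions $v\not\equiv0$ in $L^1\cap H^1$, the quotient $\int v^{3/2}/(M(v)^{a_{3/2}}E(v)^{b_{3/2}})$ is maximal for $v=B_A$.} This is due to Sz.-Nagy \cite{Na} for $N=1$ and to Del Pino and Dolbeault \cite[Theorem~2]{DD} for $N\ge2$.

The inequality \eqref{EED} below is a differential counterpart of the exponential decay of $H$ obtained in \cite[Theorem~1.2]{MMS} for limits of the minimizing movement scheme. We need it for an arbitrary element of $\Z$.

\begin{lemma}\label{lem.rel}
Let $v\in\Z$ be such that $v\not\equiv0$ and $V(v)<\infty$. Let $B=B_A$ have the same mass as $v$, and set $\delta:=H(v)-H(B)$. Then $\delta\ge0$,
\begin{equation}\label{coerc}
\|v-B\|_X\le C(\sqrt\delta+\delta),
\end{equation}
where $C$ is uniform for $A$ in compact subsets of $(0,\infty)$, and
\begin{equation}\label{EED}
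D(v)-2\beta(N+2)E(v)+2\beta^2V(v)\ge2\beta\delta .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{xi} and the equality of the masses,
$$
\delta=\frac12\|\nabla(v-B)\|_2^2+\int\xi v .
$$
Let $\Omega:=\{|y|^2<A\}$. The lower bound on $\xi$ gives $\int_{\real^N\setminus\Omega}(1+|y|^2)v\le C\delta$. In particular $|\int_\Omega(v-B)|\le C\delta$, and the Poincar\'e--Wirtinger inequality in $\Omega$ completes the proof of \eqref{coerc}.

Both Lemma~\ref{lem.diss}(b) and the sharp Gagliardo--Nirenberg inequality are equalities for $B$. Since $M(v)=M(B)$ and $3-2b_{3/2}=(2N+6)/(N+2)$, they imply
$$
D(v)\ge D(B)\Big(\frac{E(v)}{E(B)}\Big)^{(2N+6)/(N+2)}\ge D(B)+2\beta(N+3)\big(E(v)-E(B)\big).
$$
The second inequality uses convexity and $D(B)=\beta(N+2)E(B)$. The left-hand side of \eqref{EED} is therefore at least
$$
\big[D(B)-2\beta(N+2)E(B)+2\beta^2V(B)\big]+2\beta\delta,
$$
and the bracket vanishes by \eqref{Bid}.
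\end{proof}

For $s\ge1$, let $A(s)$ be defined by $M(B_{A(s)})=\Theta(s)$. By Lemma~\ref{lem.resc}, the function $A$ is Lipschitz continuous and takes values in a compact subset of $(0,\infty)$.

\begin{proposition}\label{pr.track}
$\|w(s)-B_{A(s)}\|_X\le C/s$ for $s\ge1$.
\end{proposition}

\begin{proof}
We write $B=B_{A(s)}$, $z=w-B$ and $\delta(s)=H(w)-H(B)$. Since $\delta$ is bounded, \eqref{coerc} gives $\|z\|_X\le C\sqrt\delta$ for a.e.\ $s$. Combining \eqref{wM}--\eqref{wV} with \eqref{dH}, we obtain
$$
\delta'\le-\big[D(w)-2\beta(N+2)E(w)+2\beta^2V(w)\big]+\frac N{4s}\,\mathcal R-\frac1s\,\mathcal J,
$$
where
\begin{align*}
\mathcal R&:=\big[2E(w)+\beta V(w)-\omega\Theta\big]-\beta\big[(N+2)E(w)-2\beta V(w)\big],\\
\mathcal J&:=\int\nabla w\cdot\nabla w^p+\int\Big(\frac\beta2|y|^2-\omega\Big)w^p .
\end{align*}
Both $\mathcal R$ and $\mathcal J$ vanish when $w$ is replaced by $B$, and we now make this quantitative. First, \eqref{Bid} gives
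$$
|\mathcal R|\le C\big(|E(w)-E(B)|+|V(w)-V(B)|\big)\le C\|z\|_X .
$$
Next, by \eqref{xi} and an integration by parts,
$$
\mathcal J=\int\nabla w^p\cdot\nabla z+\int\xi w^p\ge p\int w^{p-1}\big(|\nabla z|^2-|\nabla B||\nabla z|\big).
$$
Where $w\le2\|B\|_\infty$, the last integrand is at least $-C|\nabla B||\nabla z|$. Elsewhere we have $2\|B\|_\infty<w\le2|z|$, and the integrand is at least $-\frac14w^{p-1}|\nabla B|^2\ge-C|z|^p$. As $p<2^*$ and $\|z\|_X$ is bounded, we conclude that
$$
-\mathcal J\le C\big(\|\nabla z\|_2+\|z\|_p^p\big)\le C\|z\|_X .
$$
These estimates and \eqref{EED} lead to
$$
\delta'\le-2\beta\delta+\frac Cs\sqrt\delta\le-\beta\delta+\frac C{s^2}.
$$
Hence $\delta(s)\le C/s^2$, which proves the claim for a.e.\ $s$. It extends to all $s$ because $w$ is continuous in $L^1$ and $\|\cdot\|_X$ is lower semicontinuous for the $L^1$-convergence.
\end{proof}

\noindent\textbf{Mass analysis. Selection of the profile.} For $q\ge1$ we have
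$$
\int B_A^q=c_N^q\,A^{2q+N/2}\,\frac{\pi^{N/2}\,\Gamma(2q+1)}{\Gamma(2q+1+N/2)} .
$$
It follows that $\int B_A^p=K\,M(B_A)^{1+4/N}$, where $K>0$ depends only on $N$. It also follows that the equation $\int B_A^p=\frac N4\int B_A$ has the unique solution \eqref{Astar}, and that $M(B_{A_*})^{-4/N}=4K/N$.

Proposition~\ref{pr.track} gives $\int w^p=K\Theta^{1+4/N}+O(1/s)$. We deduce from \eqref{wM} that
$$
\frac d{ds}\big(s\,\Theta^{-4/N}\big)=\frac4N\,\Theta^{-1-4/N}\int w^p=\frac{4K}N+O\Big(\frac1s\Big).
$$
After integration,
$$
\big|\Theta(s)^{-4/N}-M(B_{A_*})^{-4/N}\big|\le C\,\frac{\log(1+s)}s ,
$$
and the same bound holds for $|A(s)-A_*|$. The map $A\mapsto B_A$ is locally Lipschitz continuous for the norm $\|\cdot\|_X$. Proposition~\ref{pr.track} therefore yields $\|w(s)-B_{A_*}\|_X\le C\log(1+s)/s$, which is \eqref{main}.

\medskip

\noindent\textbf{Optimality of the rate.} Write $B_*=B_{A_*}$, and assume for contradiction that $\|w(s)-B_*\|_X=o(1/s)$. The functional $\mathcal Q_\varphi$ is locally Lipschitz continuous on $H^1$, and $\mathcal Q_\varphi(B_*)=\beta\int B_*\,y\cdot\nabla\varphi$ by Lemma~\ref{lem.diss}(c). We integrate \eqref{weakw} over $(s,s+1)$, multiply by $s$, and let $s\to\infty$. Since $\varphi$ is arbitrary, we find
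$$
\frac{N\beta}4\,\dv(yB_*)=\frac N4B_*-B_*^p .
$$
At the boundary of the support of $B_*$, the left-hand side vanishes exactly to first order and the right-hand side to second order. This contradiction completes the proof of Theorem~\ref{th.1}.\qed

\appendix

\section{The dissipation inequalities}\label{app.diss}

We prove Lemma~\ref{lem.diss}. The computations are adapted from known ones. The quartic identity below underlies the entropy estimates of \cite{BBD,DGG}, and the sextic estimate goes back to Bernis \cite{Be2} and Gr\"un \cite{Gr01}. Part (b) combines the form of the equation used in \cite{CT} with the inequality behind the concavity of the R\'enyi entropy power \cite{ST}; see also \cite{Bu}. We give the details because we need these inequalities in the class $\Z$ and in every dimension.

Let $v\in\Z$ and set $\Delta_\infty v:=\nabla^2v\,\nabla v\cdot\nabla v$. All integrals are over $\{v>0\}$. For $h\in C_c^\infty(0,\infty)$, with $h$, $h'$, $h''$ evaluated at $v$, we claim that
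\begin{align}
\int h\big(|\nabla v|^2\Delta v+2\Delta_\infty v\big)&=-\int h'|\nabla v|^4,\label{A1}\\
-3\int h\,v^{-n/2}g\cdot\nabla v&=\int h\big((\Delta v)^2+2|\nabla^2v|^2\big)-\int h''|\nabla v|^4 .\label{A2}
\end{align}
If $N\le2$ we also claim that
\begin{align}
\int h|\nabla v|^2\big(|\nabla v|^2\Delta v+4\Delta_\infty v\big)&=-\int h'|\nabla v|^6,\label{A3}\\
-5\int h\,v^{-n/2}|\nabla v|^2g\cdot\nabla v&\ge4\int h|\nabla v|^2|\nabla^2v|^2-\int h''|\nabla v|^6\quad\text{for }h\ge0 .\label{A4}
\end{align}

The integrations by parts are justified by truncation. Let $\operatorname{supp}h\subset(r_1,r_2)$ with $r_1>0$. Choose a smooth non-decreasing function $\Phi$ with $\Phi'\in C_c^\infty(0,\infty)$ and $\Phi(r)=r$ on $[r_1,r_2]$. In the formulas above, $v$ may be replaced by $z:=\Phi(v)$. By (Z1),
$$
z-\Phi(0)\in H^2\cap L^\infty\subset W^{1,4}.
$$
The quartic computations, including the choice $\Psi=\nabla z$ in (Z2), are thus valid by density. If $N\le2$, then $z$ is continuous and tends to $\Phi(0)<r_1$ at infinity. Hence $h(z)$ has compact support in the open set $O:=\{r_1<z<r_2\}$. By (Z2) we have $z\in H^3_{loc}(O)\subset W^{2,q}_{loc}(O)$ for all $q<\infty$, which justifies the sextic computations.

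The identities \eqref{A1} and \eqref{A3} state that the divergences of $h|\nabla v|^2\nabla v$ and $h|\nabla v|^4\nabla v$ have zero integral. For the other two, we use that
\begin{equation}\label{two}
-\int v^{-n/2}g\cdot\Psi=\int\Delta v\,\dv\Psi=\int\nabla^2v:\nabla\Psi
\end{equation}
for $\Psi=h\nabla v$ and $\Psi=h|\nabla v|^2\nabla v$. In the first case we add the middle expression to twice the last one, and apply \eqref{A1} with $h'$ in place of $h$. This gives \eqref{A2}. In the second case we add the middle expression to four times the last one, and apply \eqref{A3} with $h'$ in place of $h$. The left-hand side of \eqref{A4} is then seen to equal
$$
\int h\Big(|\Delta v\,\nabla v+\nabla^2v\nabla v|^2+7|\nabla^2v\nabla v|^2+4|\nabla v|^2|\nabla^2v|^2\Big)-\int h''|\nabla v|^6 .
$$

We now fix non-negative functions $\chi_j\in C_c^\infty(0,\infty)$ which increase to $1$, are eventually equal to $1$ on each compact subset of $(0,\infty)$, and satisfy $|r\chi_j'|+|r^2\chi_j''|\le C$. In the limits $j\to\infty$ below, the terms which are quadratic in $\nabla^2v$ converge monotonically. The other terms converge by dominated convergence, thanks to (Z3).

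\begin{proof}[Proof of Lemma~\ref{lem.diss}]
(a) If $n<2$, we take $h=r^{n/2}\chi_j$ in \eqref{A2}. Setting $I:=-\int g\cdot\nabla v\le\sqrt{2ED}$, we obtain
\begin{equation}\label{A5}
3I=\int v^{n/2}\big((\Delta v)^2+2|\nabla^2v|^2\big)+\frac{n(2-n)}4\,Y .
\end{equation}
If $n\ge2$, let $U:=\int v^{n-2}|\nabla v|^2|\nabla^2v|^2$. We take $h=r^{n-2}\chi_j$ in \eqref{A4}. Since $r^{n-2}$ is concave, we get $4U\le5\sqrt{DW}$. Then \eqref{A3} with $h=r^{n-3}\chi_j$ gives $(3-n)W\le C\sqrt{UW}$. Hence $W\le CD$, while $Y\le\sqrt{2EW}$ by the Cauchy--Schwarz inequality. We have shown that
\begin{equation}\label{A6}
Y\le C\sqrt{ED}\ \text{ in all cases},\qquad W\le CD\ \text{ if }n\ge2 .
\end{equation}
Assertion (a) follows, because $(2E)^2\le YS$.

\smallskip
(b) Let $n=1$ and $\mathsf K:=\nabla^2v-\nabla v\otimes\nabla v/(2v)$. The choice $h=r^{-1/2}\chi_j$ in \eqref{A1} gives
$$
\int v^{-1/2}\big(|\nabla v|^2\Delta v+2\Delta_\infty v\big)=\frac Y2 .
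$$
Expanding the squares, we can then rewrite \eqref{A5} as
$$
3I=\int\sqrt v\,\big((\tr\mathsf K)^2+2|\mathsf K|^2\big)\ge\frac{N+2}N\int\sqrt v\,(\tr\mathsf K)^2\ge\frac{N+2}{N\,S}\Big(\int v\,\tr\mathsf K\Big)^2 .
$$
Letting $j\to\infty$ in $\int v\chi_j(v)\Delta v=-\int(r\chi_j)'(v)|\nabla v|^2$, we find $\int v\Delta v=-2E$. Thus $\int v\tr\mathsf K=-3E$ and $I\ge3(N+2)E^2/(NS)$. Since $I^2\le2ED$, the inequality follows. For $v=B_A$, the matrix $\mathsf K$ is a constant multiple of $\sqrt v\,\mathrm{Id}$ and $g$ is a negative constant multiple of $\nabla v$. All the inequalities above are then equalities.

\smallskip
(c) We use (Z2) with $\chi=f_j:=r\chi_j$ and $\Psi=\nabla\varphi$. We integrate by parts with the help of $\Delta v\nabla v=\dv(\nabla v\otimes\nabla v-\frac12|\nabla v|^2\mathrm{Id})$ and obtain
\begin{align*}
\int\chi_j(v)\sqrt v\,g\cdot\nabla\varphi&=\int f_j'(v)\Big(\nabla^2\varphi\nabla v\cdot\nabla v+\frac12|\nabla v|^2\Delta\varphi\Big)+\int f_j(v)\nabla v\cdot\nabla\Delta\varphi\\
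&\quad+\frac12\int f_j''(v)|\nabla v|^2\nabla v\cdot\nabla\varphi .
\end{align*}
The last integral tends to zero. Indeed, $f_j''\to0$ pointwise, $|f_j''(r)|\le C/r$, and $v^{-1}|\nabla v|^3=(v^{-3/2}|\nabla v|^4)^{3/4}v^{1/8}$ is locally integrable. The other terms converge to $\mathcal Q_\varphi(v)$.
\end{proof}

\section{Existence of energy solutions}\label{app.ex}

We prove Proposition~\ref{pr.ex} by a time discretization. Non-negativity is imposed as a constraint, a device also used in \cite{BBG,Gr04}.

\medskip
\noindent\emph{Step 1: the scheme.} Let $\e\in(0,1)$ and $L:=\e^{-1/(N+3)}$, and let $\T$ be the cube $(-L,L)^N$ with periodic boundary conditions. Then $\e\int_\T(1+|x|^2)\to0$ as $\e\to0$. We choose non-negative functions $u^0\not\equiv0$ in $C_c^\infty((-L,L)^N)$ such that $\|u^0-u_0\|_X\to0$ as $\e\to0$.

Let $u^{i-1}\not\equiv0$ be a bounded non-negative function in $H^1(\T)$. We define $\tilde u^i\ge0$ by $\tilde u^i+\e(\tilde u^i)^p=u^{i-1}$, and we look for $u^i\ge0$ and $P^i$ in $H^1(\T)$ such that
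\begin{gather}
u^i-\tilde u^i=\e\,\dv\big((u^i+\e)^n\nabla P^i\big),\label{B1}\\
\int\nabla u^i\cdot\nabla(\zeta-u^i)\ge\int P^i(\zeta-u^i)\quad\text{for all }0\le\zeta\in H^1(\T).\label{B2}
\end{gather}
Let $\mathcal K$ be the set of non-negative $f\in H^1(\T)$ with $M(f)=M(\tilde u^i)$ and $E(f)\le E(\tilde u^i)$. It is convex and compact in $L^2(\T)$. Given $\Lambda>0$ and $f\in\mathcal K$, we put $a:=(\min\{f,\Lambda\}+\e)^n$ and minimize
$$
E(v)+\frac\e2\int a|\nabla P|^2,\qquad\text{where }\ \e\,\dv(a\nabla P)=v-\tilde u^i,
$$
among the non-negative $v\in H^1(\T)$ with $M(v)=M(\tilde u^i)$. The minimizer is unique, lies in $\mathcal K$, and depends continuously on $f$ in $L^2$. Schauder's theorem provides a fixed point $u^i$. We choose the additive constant in $P^i$ so that $\int P^iu^i=2E(u^i)$. The optimality condition then extends by homogeneity to all $\zeta\ge0$, which is \eqref{B2}. By the $H^2$-regularity for the obstacle problem \cite[Chapter~IV]{KS},
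\begin{equation}\label{B3}
u^i\in H^2(\T),\qquad -\Delta u^i=P^i\,\mathbf 1_{\{u^i>0\}} .
\end{equation}

It remains to remove the truncation. Since $a\ge\e^n$, the function $P^i$ is bounded in $H^1(\T)$ independently of $\Lambda$. Stampacchia's estimates \cite{St} use only this lower bound on $a$. They turn an $L^q$-bound on $u^i-\tilde u^i$ into a bound on $P^i$ in $L^{Nq/(N-2q)}$ if $2\le q<N/2$, and in $L^\infty$ if $q>N/2$. Alternating them with \eqref{B3} finitely many times, we bound $P^i$ and $u^i$ in $L^\infty$ independently of $\Lambda$. Hence \eqref{B1} holds when $\Lambda$ is large, and $u^i\in W^{2,q}(\T)$ for all $q<\infty$.

\medskip
\noindent\emph{Step 2: estimates.} Set $v^i:=u^i+\e$ and $g^i:=-(v^i)^{n/2}\nabla P^i$. Then
\begin{equation}\label{B4}
u^i-u^{i-1}+\e\,\dv\big((v^i)^{n/2}g^i\big)+\e(\tilde u^i)^p=0 ,
\end{equation}
and $M(u^i)\le M(u^{i-1})$. We take $\zeta=\tilde u^i$ in \eqref{B2} and use \eqref{B1} and $\nabla u^{i-1}=(1+\e p(\tilde u^i)^{p-1})\nabla\tilde u^i$ to obtain
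\begin{equation}\label{B5}
E(u^i)+\e\|g^i\|_2^2+\e p\int(\tilde u^i)^{p-1}|\nabla\tilde u^i|^2\le E(u^{i-1}).
\end{equation}
In particular, $v^i$ and $\tilde u^i$ are bounded in $L^q(\T)$ for $1\le q<2^*$, uniformly in $i$ and $\e$.

The function $|x|^k$ is Lipschitz continuous on $\T$. Testing \eqref{B4} with it and arguing as in \eqref{holder}, we find
$$
m(v^i)\le m(v^{i-1})+C\e\|g^i\|_2\big(1+m(v^i)\big)^{1/2}.
$$
Summing and using \eqref{B5}, we see that $m(v^i)\le C(T)$ for $i\e\le T$.

By \eqref{B3}, the identity \eqref{two} holds for $(v^i,g^i)$ and every $\Psi\in H^1(\T)$ whose divergence vanishes a.e.\ on $\{u^i=0\}$. This covers $h(v^i)\nabla v^i$ and $h(v^i)|\nabla v^i|^2\nabla v^i$ for any smooth $h$. It also covers the fields in (Z2) when $\e$ is small. The computations of Appendix~\ref{app.diss} therefore apply to $v^i$, with no need for cut-off functions. By \eqref{A6},
\begin{equation}\label{B6}
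Y(v^i)\le C\|g^i\|_2,\qquad\text{and}\quad W(v^i)\le C\|g^i\|_2^2\ \text{ if }n\ge2 .
\end{equation}
Then \eqref{A2} gives, for each non-negative $h\in C_c^\infty(0,\infty)$,
\begin{equation}\label{B7}
\int h(v^i)\big(|\nabla^2v^i|^2+|\nabla v^i|^4\big)\le C(h)\|g^i\|_2 .
\end{equation}

\medskip
\noindent\emph{Step 3: passage to the limit.} Let $v_\e$, $\tilde u_\e$, $g_\e$ be equal to $v^i$, $\tilde u^i$, $g^i$ on $((i-1)\e,i\e]$, with $v_\e(0)=v^0$. We extend these functions, as well as $\nabla v_\e$, by zero outside the cube. For $\varphi\in C_c^\infty(\real^N)$ and $t,t'\in[0,T]$, \eqref{B4} gives
$$
\Big|\int\varphi\,\big(v_\e(t)-v_\e(t')\big)\Big|\le C(\varphi,T)\big(|t-t'|+\e\big)^{1/2}.
$$
We combine this with the bounds on the energy and the moment and apply the Arzel\`a--Ascoli theorem. Along a subsequence, $v_\e(t)\to u(t)$ in $L^q(\real^N)$ for all $t\ge0$ and $1\le q<2^*$, where $u\in C([0,\infty);L^1)\cap L^\infty(0,\infty;H^1)$ and $u(0)=u_0$. The functions $\tilde u_\e$ have the same limit, because $\|\tilde u^i-u^{i-1}\|_1\le C\e$. We may also assume that $g_\e\rightharpoonup g$ in $L^2((0,\infty)\times\real^N)$. Passing to the limit in \eqref{B4} yields the equation. It is unchanged if we replace $g$ by $g\mathbf 1_{\{u>0\}}$, which we do.

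Let $\Phi$ be smooth with $\Phi'\in C_c^\infty(0,\infty)$. By \eqref{B7}, $\nabla\Phi(v_\e)$ is bounded in $L^2(0,T;H^1(\T))$. It thus converges to $\nabla\Phi(u)$ weakly in $L^2(0,T;H^1_{loc})$ and, by interpolation, strongly in $L^2(0,T;L^2_{loc})$. This gives (Z1), and it allows us to pass to the limit in (Z2) after multiplication by a function of time. As it suffices to consider countably many $\chi$ and $\Psi$, both properties hold for a.e.\ $t$. After a further extraction, $\nabla v_\e\to\nabla u$ a.e.\ in $\{u>0\}$. Property (Z3) then follows from \eqref{B6} and Fatou's lemma.

Finally, $v_\e^\gamma\to u^\gamma$ in $L^1((0,T)\times\real^N)$. This is clear if $\gamma\ge1$, and follows from \eqref{C2} applied to $|v_\e-u|$ if $\gamma<1$. For every measurable set $G\subset(0,T)\times\real^N$, \eqref{B6} gives
$$
\iint_G|\nabla v_\e|^2\le\Big(\int_0^TY(v_\e)\Big)^{1/2}\Big(\iint_Gv_\e^\gamma\Big)^{1/2}\le C(T)\Big(\iint_Gv_\e^\gamma\Big)^{1/2}.
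$$
Hence the family $|\nabla v_\e|^2$ is equi-integrable and tight, and its integral over $\{u=0\}$ tends to zero. By Vitali's theorem, $\nabla v_\e\to\nabla u$ in $L^2((0,T)\times\real^N)$. Along a subsequence we thus have $E(v_\e(t_0))\to E(u(t_0))$ for $t_0=0$ and for a.e.\ $t_0>0$. We sum \eqref{B5} and write its last integral as a multiple of $\|\nabla(\tilde u^i)^{(p+1)/2}\|_2^2$. The inequality \eqref{energy} then follows by weak lower semicontinuity.\qed

\end{document}
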